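\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{introthm}{Theorem}
 \renewcommand{\theintrothm}{\Alph{introthm}}
 \newtheorem{theorem}{Theorem}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Cusp}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}

\title[Isometric deformations of cuspidal edges: a short proof]
{A short proof of the isometric deformation theorem for cuspidal edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naokawa, Umehara and Yamada proved that a generic real analytic cuspidal
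edge in $\R^3$ can be bent, in at most two ways, so that its edge becomes
a prescribed analytic curve of sufficiently large curvature. We give a
short proof, in which the Cauchy--Kovalevskaya theorem is applied to the
orthonormal frame of the unknown surface. Only one constraint has to be
checked afterwards, and it follows at once from the Gauss identity. The
surface is then the primitive of a closed $1$-form.
\end{abstract}

\maketitle

\section*{Introduction}

A map germ $f:(\R^2,0)\to(\R^3,0)$ is called a \emph{cuspidal edge} if
$f=\Phi(x,y^2,y^3)$ for some smooth local coordinates $(x,y)$ centered at
the origin and some diffeomorphism germ $\Phi$ of $(\R^3,0)$. Such a germ
has a smooth unit normal field $\nu$. Its singular set is a regular curve
$\gamma(t)$ with $\gamma(0)=0$, the \emph{singular curve}, and
$\hat\gamma:=f\circ\gamma$ is a regular space curve. We take $t$ to be the
arclength of $\hat\gamma$. The \emph{limiting normal curvature} $\kappa_\nu$
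and the \emph{singular curvature} $\kappa_s$ of \cite{SUY} then satisfy
\[
 \kappa_\nu=\ddot{\hat\gamma}\cdot\nu,\qquad
 |\kappa_s|=|\det(\dot{\hat\gamma},\ddot{\hat\gamma},\nu)|.
\]
The sign of $\kappa_s$ will not be needed. The cuspidal edge is
\emph{generic} if $\kappa_\nu(0)\neq0$. Let $\Cusp^*$ be the set of germs
of generic real analytic cuspidal edges. The purpose of this paper is to
give a simpler proof of the main theorem of Naokawa, Umehara and Yamada
\cite[Theorem A]{NUY}, in the following form.

\begin{introthm}\label{thm:A}
Let $f\in\Cusp^*$ have singular curve $\gamma(t)$ and singular curvature
$\kappa_s(t)$. Let $\sigma(t)$ be a real analytic space curve, parametrized
by arclength with $\sigma(0)=0$, whose curvature $\tilde\kappa$ satisfies
$\tilde\kappa(0)>|\kappa_s(0)|$. Then there are exactly two real analytic
germs $g:(\R^2,0)\to(\R^3,0)$ such that
\begin{enumerate}
 \item $g$ and $f$ have the same first fundamental form, and
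 \item $g(\gamma(t))=\sigma(t)$ for all small $t$.
\end{enumerate}
Both belong to $\Cusp^*$ and have $\gamma$ as their singular curve.
\end{introthm}

The normalization of $\sigma$ loses nothing, since (1) and (2) force
$\sigma$ and $\hat\gamma$ to have the same initial point and the same speed.
The statement in \cite{NUY} reads ``at most two'', and the proof there also
gives existence. We prove both.

The proofs that we know of follow one of two routes. The original one
\cite{NUY}, extended to generalized cuspidal edges in \cite[\S3]{HNSUY},
differentiates the three metric equations until they give a
Cauchy--Kovalevskaya system for $(g,g_u,g_v/v)$. The three equations must
then be recovered from the solution. The type of the singularity is
identified by the criterion of \cite{KRSUY} and an intrinsic invariant
found in \cite{MSUY}. The other route, due to Kossowski \cite{K} and
developed by Honda, Naokawa, Umehara and Yamada \cite{HNUY}, first
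constructs a second fundamental form. In \cite{HNUY} the surface is then
produced by a realization theorem for coherent tangent bundles, and the
curve is prescribed through its normal curvature and its torsion.

We take as the unknown the orthonormal frame of $g$, which lies between
these two choices. This has three advantages.
\begin{itemize}
 \item The initial frame is an algebraic expression in $\dot\sigma$,
 $\ddot\sigma$ and $\kappa_s$, and $g$ is obtained from the frame by a
 quadrature. The Codazzi equations, the torsion of $\sigma$ and the
 fundamental theorems for curves and surfaces are not used.
 \item Only one scalar equation has to be recovered after the system is
 solved. The $v$-derivative of its defect vanishes identically, so no
 auxiliary system for the constraints is needed.
 \item The identity which gives this also shows that $g$ is a generic
 cuspidal edge. No theorem on wave fronts is quoted.
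\end{itemize}
Beyond calculus, the only result we use is the Cauchy--Kovalevskaya theorem.

The ingredients are classical. The equations \eqref{eq:iso} below are
Cartan's moving frame form of the isometric embedding problem (see
\cite[\S3]{I}), and the device of differentiating a constraint and
recovering it by integration is that of the Janet--Cartan theorem (see
\cite[Chapter 11]{Sp}). Orthogonal coordinates along the singular set are
used in \cite{HHNSUY,HNUY}, and orthonormal frames on singular surfaces in
\cite{FT}. Lemma~\ref{lem:cusp} and Proposition~\ref{prop:generic} are
forms of results of \cite{KRSUY,MSUY}, which we prove directly. What we
contribute is the reduction of Theorem~\ref{thm:A} to the explicit system
\eqref{eq:ck} for the frame alone.

Section~\ref{sec:pre} translates the problem into frames, and
Section~\ref{sec:proof} solves it. In Section~\ref{sec:realize} we note that
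the same proof gives the intrinsic version of the theorem.

\section{Preliminaries}\label{sec:pre}

All functions and maps are germs at the origin, and ``analytic'' means real
analytic. We use the following form of the Cauchy--Kovalevskaya theorem
(cf.\ \cite[Chapter 10]{Sp}).

\begin{fact}\label{fact:ck}
Let $w(u)$ be an analytic $\R^N$-valued germ, and let $\F$ be an analytic
$\R^N$-valued map defined near $(0,0,w(0),w'(0))$. Then exactly one analytic
germ $X(u,v)$ satisfies
\[
 X_v=\F(u,v,X,X_u),\qquad X(u,0)=w(u).
\]
\end{fact}

Cuspidal edges are recognized by the next lemma, whose elementary proof is
in the appendix.

\begin{lemma}\label{lem:cusp}
An analytic germ $g:(\R^2,0)\to(\R^3,0)$ with $g_v(u,0)=0$ is a cuspidal
edge if and only if $\det(g_u,g_{vv},g_{vvv})\ne0$ at the origin.
\end{lemma}

Let $f=\Phi(x,y^2,y^3)$ be an analytic cuspidal edge. In any analytic
coordinates $(u,v)$, the analytic map $f_u\times f_v$ is $y$ times a smooth
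nowhere vanishing map. One of its components is therefore an analytic
defining function of the singular set, with non-zero differential. So we
can choose analytic coordinates in which $\gamma(t)=(t,0)$. Then
$|f_u(u,0)|=1$, and the vector field
\begin{equation}\label{eq:flow}
 \partial_v-\frac{f_u\cdot f_v}{f_u\cdot f_u}\,\partial_u
\end{equation}
is analytic, orthogonal to $\partial_u$ and transversal to the $u$-axis.
Keep $v$, and replace $u$ by the function which equals $u$ on the axis and
is constant along the integral curves of \eqref{eq:flow}. In the new
coordinates $f_u\cdot f_v=0$.

On the axis $f_u$ and $f_v$ are linearly dependent, so $f_v(u,0)=0$. Thus
$f_v=v\varphi$ with $\varphi$ analytic, and $\varphi(0,0)=f_{vv}(0,0)\ne0$
by Lemma~\ref{lem:cusp}. Put $A:=|f_u|$ and $B:=v|\varphi|$. These functions
are analytic, and $AA_v=f_u\cdot f_{uv}$ vanishes on the axis. Hence the
first fundamental form of $f$ is
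\begin{equation}\label{eq:metric}
 \begin{gathered}
 ds^2=A^2du^2+B^2dv^2,\\
 A(u,0)=1,\qquad A_v(u,0)=B(u,0)=0,\qquad B_v(0,0)>0.
 \end{gathered}
\end{equation}

From now on, $ds^2$ may be any metric of the form \eqref{eq:metric} with
$A$ and $B$ analytic. Since $B$ is $v$ times a non-vanishing function, every
analytic germ which vanishes on the axis is divisible by $B$. In particular,
\[
 k_0:=-\frac{A_v}{B},\qquad l_0:=\frac{B_u}{A},\qquad
 \mu:=(k_0)_v-(l_0)_u
\]
are analytic.

\begin{definition}
A \emph{realization} of $ds^2$ is an analytic germ
$g:(\R^2,0)\to(\R^3,0)$ whose first fundamental form is $ds^2$.
A \emph{frame} is an analytic germ $X=(e_1,e_2,e_3)$ with values in
$\SO(3)$. Its \emph{coefficients} $k,a,m,l,b,c$ are defined by
\begin{equation}\label{eq:coef}
 \begin{aligned}
 (e_1)_u&=ke_2+ae_3,\qquad & (e_2)_u&=-ke_1+me_3,\\
 (e_1)_v&=le_2+be_3,\qquad & (e_2)_v&=-le_1+ce_3.
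 \end{aligned}
\end{equation}
\end{definition}

Since $k=(e_1)_u\cdot e_2$ and $l=(e_1)_v\cdot e_2$, every frame satisfies
the \emph{Gauss identity}
\begin{equation}\label{eq:gauss}
 k_v-l_u=(e_1)_u\cdot(e_2)_v-(e_1)_v\cdot(e_2)_u=ac-bm.
\end{equation}

\begin{proposition}\label{prop:frame}
The relations $g_u=Ae_1$, $g_v=Be_2$ define a bijection between the
realizations of $ds^2$ and the frames satisfying
\begin{equation}\label{eq:iso}
 k=k_0,\qquad l=l_0,\qquad Ab=Bm.
\end{equation}
\end{proposition}

\begin{proof}
If $g$ is a realization, then $g_v$ vanishes on the axis. So $e_1:=g_u/A$
and $e_2:=g_v/B$ are analytic and orthonormal, and they determine a frame.
By the Poincar\'e lemma, a given frame arises in this way if and only if the
form $Ae_1\,du+Be_2\,dv$ is closed, and then $g$ is its primitive with
$g(0,0)=0$. By \eqref{eq:coef},
\[
 (Ae_1)_v-(Be_2)_u=B(k-k_0)\,e_1+A(l-l_0)\,e_2+(Ab-Bm)\,e_3 .
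\]
As $B\ne0$ off the axis, this vanishes identically if and only if
\eqref{eq:iso} holds.
\end{proof}

For a realization $g$, the field $e_3$ is a unit normal, and on the axis we
have $g_u=e_1$ and $g_{uu}=k_0e_2+ae_3$. If $g$ is a cuspidal edge, its
curvatures are therefore
\begin{equation}\label{eq:curv}
 |\kappa_s(u)|=|k_0(u,0)|,\qquad \kappa_\nu(u)=a(u,0).
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

Theorem~\ref{thm:A} is a consequence of two propositions.

\begin{proposition}\label{prop:exist}
Let $\sigma(u)$ be an analytic curve, parametrized by arclength with
$\sigma(0)=0$, whose curvature satisfies $\tilde\kappa(0)>|k_0(0,0)|$. Then
$ds^2$ has exactly two realizations $g$ with $g(u,0)=\sigma(u)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:frame}, we have to count the frames which satisfy
\eqref{eq:iso} and $e_1(u,0)=\dot\sigma(u)$.

On the axis, such a frame satisfies $\ddot\sigma=k_0e_2+ae_3$. Hence
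\begin{equation}\label{eq:ini}
 e_1=\dot\sigma,\qquad
 e_2=\frac{k_0\,\ddot\sigma-a\,\dot\sigma\times\ddot\sigma}{\tilde\kappa^2},
 \qquad e_3=e_1\times e_2,\qquad
 a=\pm\sqrt{\tilde\kappa^2-k_0^2}\ne0
\end{equation}
there. Conversely, each choice of sign in \eqref{eq:ini} defines an analytic
curve $X^\pm(u)$ in $\SO(3)$ with
$\ddot\sigma=k_0e_2+ae_3$, and $X^+\ne X^-$.

Near the origin we thus have $a\neq0$. By \eqref{eq:iso} and
\eqref{eq:gauss} we also have $ac-bm=\mu$. So the frame satisfies
\begin{equation}\label{eq:ck}
 X_v=X\begin{pmatrix}0&-l&-b\\ l&0&-c\\ b&c&0\end{pmatrix},
 \qquad
 l=l_0,\quad b=\frac{Bm}{A},\quad c=\frac{\mu+bm}{a},
\end{equation}
where $a=(e_1)_u\cdot e_3$ and $m=(e_2)_u\cdot e_3$. Regard \eqref{eq:ck} as
a system for an arbitrary $3\times3$ matrix $X=(e_1,e_2,e_3)$. Its right-hand
side is an analytic function of $(u,v,X,X_u)$ wherever $a\ne0$. By
Fact~\ref{fact:ck}, it has exactly one analytic solution for each of the two
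initial values $X(u,0)=X^\pm(u)$. Hence there are at most two frames of the
required kind.

It remains to see that both solutions are of this kind. The matrix displayed
in \eqref{eq:ck} is skew-symmetric, so $(XX^T)_v=0$, and $X$ is a frame. Its
coefficients satisfy $l=l_0$, $Ab=Bm$ and $ac-bm=\mu$ by \eqref{eq:ck}. The
Gauss identity now gives
\[
 k_v=(l_0)_u+\mu=(k_0)_v .
\]
Since $k=k_0$ on the axis, $k=k_0$ everywhere. This proves \eqref{eq:iso}.
\end{proof}

\begin{proposition}\label{prop:generic}
A realization $g$ of $ds^2$ belongs to $\Cusp^*$ if and only if
$\mu(0,0)\ne0$.
\end{proposition}

\begin{proof}
We compute at the origin, where $A=1$ and $B=0$. There $b=0$ by
\eqref{eq:iso}, so $\mu=ac$ by \eqref{eq:gauss}. Differentiating
$g_v=Be_2$ gives
\[
 g_{vv}=B_ve_2,\qquad g_{vvv}=B_{vv}e_2+2B_v(e_2)_v,\qquad
 \det(g_u,g_{vv},g_{vvv})=2B_v^2\,c .
\]
By Lemma~\ref{lem:cusp}, $g$ is a cuspidal edge if and only if $c\ne0$.
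By \eqref{eq:curv}, it is then generic if and only if $a\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take coordinates in which $\gamma(t)=(t,0)$ and the first fundamental form of
$f$ is \eqref{eq:metric}. By \eqref{eq:curv}, the hypothesis on $\sigma$ is
that of Proposition~\ref{prop:exist}. So exactly two analytic germs satisfy
(1) and (2), and their singular set $\{B=0\}$ is the image of $\gamma$.
Proposition~\ref{prop:generic}, applied to $f$, gives $\mu(0,0)\ne0$. Applied
to the two germs, it shows that they belong to $\Cusp^*$.
\end{proof}

\begin{remark}
By \eqref{eq:curv} and \eqref{eq:ini}, the two germs have limiting normal
curvatures $\pm\sqrt{\tilde\kappa^2-\kappa_s^2}$ with respect to $e_3$. For
$\sigma=\hat\gamma$, one of them is $f$ and the other is the isomer
$\check f$ of \cite{NUY}. If $\sigma$ depends analytically on a parameter,
then so does \eqref{eq:ini}. The Cauchy--Kovalevskaya theorem with
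parameters then gives analytic families of realizations, which are the
isometric deformations used in \cite[Corollaries B and C]{NUY}.
\end{remark}

\section{Realization of intrinsic cuspidal edges}\label{sec:realize}

Propositions~\ref{prop:exist} and~\ref{prop:generic} do not assume that
$ds^2$ comes from a surface. They therefore also prove the refinement of
Kossowski's theorem \cite{K} given in \cite[\S3]{NUY}.

Let $ds^2=E\,du^2+2F\,du\,dv+G\,dv^2$ be an analytic \emph{Kossowski metric}
with an \emph{$A_2$-point} at the origin (cf.\ \cite{HHNSUY,HNUY}). This means
that, in suitable analytic coordinates,
\[
 E=1,\quad F=G=E_v=0\quad\text{on the $u$-axis},\qquad EG-F^2=\lambda^2,
\]
where $\lambda$ is analytic and $\lambda_v(0,0)>0$. Let $K$ be the Gaussian
curvature of $ds^2$ off the axis, and put $d\hat A:=\lambda\,du\wedge dv$.
The singular curvature of $ds^2$ is the following function on the axis, which
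does not depend on the choice of such coordinates:
\[
 \kappa_s=\frac{2F_{uv}-E_{vv}}{2\lambda_v}.
\]

\begin{theorem}
The form $K\,d\hat A$ extends analytically across the $u$-axis. Suppose that
it does not vanish at the origin. Let $\sigma(t)$ be an analytic curve,
parametrized by arclength with $\sigma(0)=0$, whose curvature satisfies
$\tilde\kappa(0)>|\kappa_s(0)|$. Then there are exactly two analytic germs
$g$ with first fundamental form $ds^2$ and $g(t,0)=\sigma(t)$, and both belong
to $\Cusp^*$.
\end{theorem}

\begin{proof}
As in Section~\ref{sec:pre}, substitute $u=U(s,v)$, where $U_v=-F/E$ and
$U(s,0)=s$. On the axis, $U_s=1$ and $U_v=U_{sv}=0$. After renaming $s$ as
$u$, the metric takes the form \eqref{eq:metric}, with $A=\sqrt E\,U_s$ and
$B=\lambda/\sqrt E$. In these coordinates $\kappa_s=-A_{vv}/B_v=k_0$ on the
axis. The formula for the curvature of an orthogonal metric gives
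\[
 K\,d\hat A=-\left\{\Bigl(\frac{A_v}{B}\Bigr)_v
 +\Bigl(\frac{B_u}{A}\Bigr)_u\right\}du\wedge dv=\mu\,du\wedge dv .
\]
The assertion now follows from Propositions~\ref{prop:exist}
and~\ref{prop:generic}.
\end{proof}

\section*{Appendix}

The first half of the following proof is the familiar splitting of a function
into its even and odd parts.

\begin{proof}[Proof of Lemma~\ref{lem:cusp}]
Let $\Delta$ be the value of $\det(g_u,g_{vv},g_{vvv})$ at the origin. The
Taylor series of $g$ has no terms of degree one in $v$, so
\[
 g(u,v)=g(u,0)+v^2P(u,v^2)+v^3Q(u,v^2)
\]
with $P$ and $Q$ analytic. Thus $g=\Phi(u,v^2,v^3)$, where
$\Phi(x,y,z):=g(x,0)+yP(x,y)+zQ(x,y)$. The Jacobian of $\Phi$ at the origin is
$\Delta/12$. So $g$ is a cuspidal edge if $\Delta\neq0$.

Conversely, let $g=\Phi\circ h$, where $\Phi$ is a diffeomorphism germ,
$h=(x,y^2,y^3)$, and $(x,y)$ are smooth coordinates centered at the origin.
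The $u$-axis consists of singular points, so $y(u,0)=0$. Hence $y_u=0$ and
$x_uy_v\ne0$ at the origin. Since $h_v=0$ there, the chain rule shows that
$d\Phi$ maps the vectors
\[
 h_u=(x_u,0,0),\qquad h_{vv}=(*,2y_v^2,0),\qquad h_{vvv}=(*,*,6y_v^3)
\]
to $g_u$, $g_{vv}$ and $g_{vvv}$. These vectors are linearly independent, so
$\Delta\ne0$.
\end{proof}

\end{document}
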